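# Correlation Clustering for Multi-Layer Graphs: A (3/2 + ε)-Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In *Multilayer Correlation Clustering* we are given several similarity measures, called layers, on one vertex set. The task is to find a single clustering that minimizes a norm of the vector of per-layer disagreements. For complete layers with similarities in $[0,1]$, the best known approximation ratio is 4, and it exceeds 3 even for unweighted graphs. We give a randomized polynomial-time $(3/2+\varepsilon)$-approximation for any number of layers and every weighted $\ell_p$-norm, including the maximum. The same ratio follows for the center version of consensus clustering. The algorithm uses constantly many layers to locate a near-optimal solution, describes its large clusters by logarithmically many bits, and rounds the rest without looking at the layers.

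## 1 Introduction

*Correlation Clustering* [4], whose unweighted form is also known as *Cluster Editing*, asks for a partition of a vertex set that disagrees as little as possible with given pairwise similarities. For complete instances, the approximation ratio has dropped from 2.06 [6] to below 2 [8], and then to $1.485+\varepsilon$ [5] and $1.387$ [11]; see also [17].

Often the same objects are compared in several ways, for instance by different experiments or different types of interaction. Each comparison gives a *layer*. Averaging the layers yields an ordinary instance, but its solutions may fit individual layers badly. Miyauchi, Adriaens, Bonchi, and Tatti [14] therefore proposed to minimize an $\ell_p$-norm of the per-layer costs. For complete layers they gave a 4-approximation. They also turned any $\rho$-approximation for one layer into a $(\rho+2)$-approximation for many. Thus no progress on the single-layer problem can take their approach below 3. This raises the question whether the factor 2 can be broken for many layers, as it has been for one. We show that it can.

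**Multilayer Correlation Clustering (MLCC).** Let $V$ be a set of $n$ vertices. A *layer* $a$ assigns a rational similarity $a(e)\in[0,1]$ to each pair $e\in\binom V2$. This setting is called the *probability constraint* in [14]. A *clustering* $X$ is a partition of $V$, and $X(v)$ is the cluster of $v$. We identify $X$ with the set of pairs that it joins, and with the 0/1 vector of this set. For $y\in[0,1]^{\binom V2}$ let

$$\operatorname{cost}_a(y)=\sum_e\big(a(e)(1-y_e)+(1-a(e))\,y_e\big).$$

For a clustering $X$ this equals $\|X-a\|_1$. Given layers $a_1,\dots,a_L$, we write $c_i(X)=\operatorname{cost}_{a_i}(X)$ and $c(X)=(c_i(X))_{i\in[L]}$.

We call a norm on $\mathbb R^L$ *tractable* if it has two properties. It is monotone on nonnegative vectors. Moreover, for each fixed $\varepsilon>0$, it can be evaluated, and minimized subject to linear constraints (auxiliary variables allowed), within a factor $1+\varepsilon$ in polynomial time. Weighted $\ell_p$-norms with $1\le p\le\infty$ are tractable.

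> **Multilayer Correlation Clustering (MLCC)**
> **Input:** Layers $a_1,\dots,a_L$ on $V$ and a tractable norm.
> **Task:** Find a clustering $X$ that minimizes $\|c(X)\|$.

Our main result is a $(3/2+\varepsilon)$-approximation for MLCC (Theorem 2); Table 1 gives an overview. With the norm $\max_i c_i/k_i$, it meets any feasible list of positive budgets $k_1,\dots,k_L$ up to this factor. An approximation scheme is unlikely, because a single layer is already hard to approximate within $24/23-\varepsilon$ unless P = BPP [5].

| Layers | Norm | Previous ratio | Theorem 2 |
|---|---|---|---|
| similarities in $[0,1]$ | $\ell_p$, $p>1$ | $4$ [14] | $3/2+\varepsilon$ |
| unweighted graphs | $\ell_p$, $p>1$ | $2+\rho$ [14] | $3/2+\varepsilon$ |
| partitions | $\ell_\infty$ | below $2$ [9] | $3/2+\varepsilon$ |

*Table 1. Approximation ratios for any number of layers. Here $\rho$ is the ratio for one layer.*

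The difficulty is that a guarantee in expectation is not enough: one outcome has to be good for all layers. Two features of the single-layer algorithms stand in the way. First, they return the better of two roundings, and different layers may prefer different ones. We give one rounding that serves every layer (Theorem 1). Second, a single random choice of a large cluster can change the cost by a constant fraction. We show that $O_\varepsilon(\log L)$ guessed bits suffice to replace such choices by independent choices for single vertices.

**Center Partition.** If every layer is a clustering and the norm is the maximum, then MLCC asks for a partition minimizing the largest number of pairwise disagreements with an input partition. Any input partition is a 2-approximation. Das and Kumar [9] were the first to get below 2. To our knowledge, the ratio $3/2+\varepsilon$ is new for this special case as well.

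**Related Work.** Minimizing the *sum* of the distances to given partitions reduces to a single layer and admits better ratios [1, 3]. Norms of per-*vertex* disagreements [15] lead to a different problem. For layers with arbitrary nonnegative weights, which we do not treat, an $O(L\log n)$-approximation is given in [14].

We build on several known ideas. The selection of few layers in Lemma 1 follows the Closest String scheme of Li, Ma, and Wang [12]. Cores and regions adapt the preclustering of [7, 5]. The cluster LP, its rounding by sampling clusters, and the use of budget functions come from Cao et al. [5]. The analysis of pivoting by triangles is from [1, 6], and deterministic pivoting is from [16]. Linearizing a dense quadratic form by a sample is due to Arora, Karger, and Karpinski [2].

## 2 Basic Observations and Preclustering

Throughout, $1/\varepsilon$ is an integer of size at least 10, and $\eta=\varepsilon^3$. We prove the ratio $3/2+O(\varepsilon)$, where the hidden constant is absolute. To *guess* an object means to branch over all possibilities. The algorithm returns the best clustering found in any branch.

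Fix an optimal clustering $X^*$, and put $\mathrm{OPT}=\|c(X^*)\|$ and $D=\min_i c_i(X^*)$. Monotonicity of the norm gives the following.

**Observation 1.** *A nonnegative vector whose entries are all $O(\varepsilon D)$ has norm $O(\varepsilon)\,\mathrm{OPT}$.*

Our first rule confines all layers to a small box around one clustering.

**Clipping Rule.** Guess a layer $i_0$ and a set $I$ of at most $5/\varepsilon$ layers. Compute a 4-approximate clustering $P$ for layer $i_0$ alone, using [14]. Put $g_e=\max_{i\in I}|a_i(e)-P_e|$, with $g_e=0$ if $I=\emptyset$. The *interval of $e$* is $\{t\in[0,1]:|t-P_e|\le g_e\}$. For each $i\in[L]$, let $\tilde a_i(e)$ be the point of this interval nearest to $a_i(e)$, and define

$$\tilde c_i(X)=\|a_i-\tilde a_i\|_1+\operatorname{cost}_{\tilde a_i}(X).$$

**Lemma 1.** *We always have $\tilde c_i\ge c_i$. For some guess, $\|g\|_1\le 30D/\varepsilon^2$ and $\tilde c_i(X^*)\le(1+10\varepsilon)\,c_i(X^*)$ for all $i$.*

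*Proof.* The value $\tilde a_i(e)$ lies between $P_e$ and $a_i(e)$. Comparing pair by pair gives

$$\tilde c_i(X)-c_i(X)=2\sum_{e\in X\triangle P}\max\{0,\ |a_i(e)-P_e|-g_e\}\ \ge 0. \tag{1}$$

Choose $i_0$ with $c_{i_0}(X^*)=D$. Then $|X^*\triangle P|\le 5D$. Call a layer *cheap* if $c_i(X^*)\le D/\varepsilon$. Start with $I=\emptyset$. While the sum in (1) for $X=X^*$ exceeds $\varepsilon D$ for some cheap layer, add that layer to $I$. Each addition raises $\sum_{e\in X^*\triangle P}g_e\le 5D$ by more than $\varepsilon D$, so $|I|\le5/\varepsilon$.

A cheap layer has $\|a_i-P\|_1\le 6D/\varepsilon$, which gives the bound on $\|g\|_1$. In the end, the difference (1) at $X^*$ is at most $2\varepsilon D$ for cheap layers. For the others it is at most $10D\le10\varepsilon c_i(X^*)$. ∎

From now on we analyze this guess. Let $g(v)=\sum_{u\neq v} g_{uv}$. A cluster $K$ of $P$ is *clean* if $\sum_{v\in K}g(v)\le|K|^2/100$. Its *core* is then $\{v\in K:g(v)\le|K|/10\}$. A vertex in no core is *free*, and $F$ is the set of free vertices. Define

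$$d(v)=|P(v)|+\max\{g(v),|P(v)|/10\},\qquad \sigma_{uv}=\max\{P_{uv},g_{uv}\},\qquad\sigma_{vv}=1.$$

For a vertex set $Q$ we write $d(Q)=\sum_{v\in Q}d(v)$ and $\sigma(v,Q)=\sum_{u\in Q}\sigma_{uv}$. Put $W=d(F)$.

**Observation 2.**

1. *The core of a clean cluster $K$ has at least $0.9|K|$ vertices, each with $d(v)=1.1|K|$.*
2. *We have $\tilde a_i(uv)\le\sigma_{uv}$ and $\sigma(v,V)\le d(v)$.*
3. *We have $W\le222\|g\|_1$, and hence $\eta W=O(\varepsilon D)$.*

*Proof.* The first two items follow from the definitions. A cluster $K$ that is not clean has $d(K)\le 1.1|K|^2+\sum_{v\in K}g(v)\le111\sum_{v\in K}g(v)$. A free vertex of a clean cluster has $d(v)\le11g(v)$. Summing gives the third item. ∎

Next we find a well-structured clustering that is nearly as good as $X^*$ in every layer. It is used only in the analysis.

**Lemma 2.** *There is a clustering $Y$ with $\tilde c_i(Y)\le\tilde c_i(X^*)+2\eta W$ for all $i$ such that the following hold.*

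1. *The core of each clean cluster $K$ lies in a single cluster $C$ of $Y$. This cluster meets no other core and satisfies $|C\setminus K|\le|K|/25$.*
2. *Each free vertex $v$ in a cluster $C$ of $Y$ with $|C|\ge2$ satisfies $\sigma(v,C)\ge|C|/2+\eta d(v)$.*

*Proof.* Let $a^*(e)$ be the point of the interval of $e$ nearest to $X^*_e$. For every clustering $X$ and every $i$,

$$\tilde c_i(X)-\tilde c_i(X^*)=\sum_{e\in X\triangle X^*}\big(1-2|\tilde a_i(e)-X^*_e|\big)\le\operatorname{cost}_{a^*}(X)-\operatorname{cost}_{a^*}(X^*).$$

Hence a clustering $Y_0$ that minimizes $\operatorname{cost}_{a^*}$ has $\tilde c_i(Y_0)\le\tilde c_i(X^*)$ for all $i$. With $h_e=|a^*(e)-P_e|\le g_e$, we can write

$$\operatorname{cost}_{a^*}(X)=\operatorname{cost}_{a^*}(P)+\sum_{e\in X\triangle P}(1-2h_e). \tag{2}$$

Let $K$ be clean and $k=|K|$. Taking the vertices of $K$ out of their clusters in $Y_0$ and making $K$ a cluster cannot lower (2). So at most $2\sum_{v\in K}g(v)\le k^2/50$ pairs of $Y_0\triangle P$ meet $K$. Thus $\sum_{v\in K}|Y_0(v)\triangle K|\le k^2/25$, and some cluster $C$ of $Y_0$ has $|C\triangle K|\le k/25$.

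Suppose that a vertex $v$ of the core of $K$ lies outside $C$. The pairs at $v$ contribute at least $|C\cap K|-2g(v)\ge0.76k$ to the sum in (2). After moving $v$ into $C$ they contribute at most $0.04k$, contradicting the minimality of $Y_0$. So $C$ contains the core. As $K$ contains more than half of $C$, distinct clean clusters give distinct clusters $C$. Hence $Y_0$ satisfies item 1.

While some free vertex $v$ violates item 2, make it a singleton. This preserves item 1 and changes $\tilde c_i$ by

$$\sum_{u\in C\setminus\{v\}}(2\tilde a_i(uv)-1)\le2\sigma(v,C)-|C|<2\eta d(v).$$

Each free vertex is treated at most once, so the total increase is at most $2\eta W$. ∎

Every vertex $v$ in a cluster $C$ of $Y$ with $|C|\ge2$ satisfies

$$|C|/2\le d(v)\le|C|/(2\eta). \tag{3}$$

For a free vertex this follows from item 2, since $\sigma(v,C)\le\min\{|C|,d(v)\}$. For a vertex in the core of $K$ it follows from $0.9|K|\le|C|\le1.04|K|$.

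A *seed* is a core or a set $\{r\}$ with $r\in F$. The function $d$ is constant on a seed $Z$, and we denote its value there by $d_Z$. The *region* of a core $Z$ is

$$N(Z)=\{v\in F:\ \sigma(v,Z)\ge d_Z/3,\ d(v)\le d_Z/\eta\}.$$

The region $N(\{r\})$ consists of all $v\in F\setminus\{r\}$ with

$$\eta d(r)\le d(v)\le d(r)/\eta\qquad\text{and}\qquad\sum_{u:\ d(u)\le d(r)/\eta}\sigma_{ru}\sigma_{uv}\ge\eta d(r).$$

Seeds and regions can be computed from $P$ and $g$.

**Lemma 3.**

1. *For each seed $Z$ we have $|Z\cup N(Z)|\le2d_Z/\eta^2$. Each $v\in N(Z)$ satisfies $\eta d_Z\le d(v)\le d_Z/\eta$, and hence $|Z\cup N(Z)|\le 2d(v)/\eta^3$.*
2. *If a cluster $C$ of $Y$ contains a core $Z$, then $C\subseteq Z\cup N(Z)$. If it contains no core, then this inclusion holds for every seed $Z\subseteq C$.*
3. *Let $\mathcal Z$ consist of cores and of at most one seed from each coreless cluster of $Y$ with at least two vertices. Then $\sum_{Z\in\mathcal Z}d(N(Z))\le W/\eta^5$.*

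*Proof.* *Item 1.* For a core $Z$ and $v\in N(Z)$ we have $d(v)\ge\sigma(v,Z)\ge d_Z/3$. Moreover, $|N(Z)|\,d_Z/3\le\sum_{u\in Z}\sigma(u,V)\le|Z|\,d_Z$. So $|Z\cup N(Z)|\le4|Z|\le4d_Z$. For a seed $\{r\}$, summing the second defining inequality over $v$ gives $|N(\{r\})|\,\eta d(r)\le d(r)^2/\eta$. So $|N(\{r\})|\le d(r)/\eta^2$.

*Item 2.* We may assume $|C|\ge2$. By (3), the values of $d$ on $C$ differ by a factor of at most $1/\eta$. Let $C$ contain the core $Z$ of $K$. Then $|C\setminus Z|\le0.14|K|$. Each $v\in C\setminus Z$ is free and satisfies

$$\sigma(v,Z)\ge|C|/2-|C\setminus Z|=(|Z|-|C\setminus Z|)/2\ge0.38|K|\ge d_Z/3.$$

If $C$ is coreless and $r,v\in C$, then

$$\sum_{u\in C}\sigma_{ru}\sigma_{uv}\ge\sum_{u\in C}(\sigma_{ru}+\sigma_{uv}-1)\ge\eta d(r).$$

*Item 3.* If $v$ lies in the region of a core $Z$, then $\sigma(v,Z)\ge\eta d(v)/3$. This happens for at most $3/\eta$ cores, so the cores contribute at most $3W/\eta$. For a seed $\{r\}$ in a coreless cluster $C$, item 1 and (3) give

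$$d(N(\{r\}))\le d(r)^2/\eta^3\le|C|^2/(4\eta^5)\le d(C)/(2\eta^5).$$

These terms sum to at most $W/(2\eta^5)$. ∎

## 3 Rounding for Many Layers

In this section the vertex set is called $U$. A *fractional clustering* is a solution of the cluster LP [5]: it assigns weights $z_S\ge0$ to the nonempty sets $S\subseteq U$ such that $\sum_{S\ni v}z_S=1$ for all $v$. Put $y_e=\sum_{S\supseteq e}z_S$ and $x_e=1-y_e$. Since $x_{uv}$ is the weight of the sets containing $u$ but not $v$, the vector $x$ obeys the triangle inequality. We assume that $y$ is known and that we can draw each $S$ with probability $z_S/|U|$, drawing nothing otherwise.

**Theorem 1.** *Let $z$ be a fractional clustering supported on sets of size at most $s$. A randomized polynomial-time algorithm, which uses only $z$ and $\varepsilon$, computes a clustering $X$ of $U$ with the following property. For every $\lambda>0$ and every layer $a$ with $\sum_{u\ne v}a(uv)\le s$ for all $v$,*

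$$\Pr\big[\operatorname{cost}_a(X)>(3/2+11\varepsilon)\operatorname{cost}_a(y)+\lambda\big]\le\exp\!\big(-\varepsilon\lambda/(5000s^2)\big).$$

The algorithm samples clusters for a limited time and then finishes deterministically. The two phases are linked by the *budgets*

$$\varphi(x)=\max\{0,\ 6x-1.7\},\qquad\psi(x)=\min\{2.5,\ 10(1-x)\}.$$

We begin with the second phase.

**Lemma 4.** *Given values $x_e\in[0,1]$ that obey the triangle inequality, one can compute in polynomial time a clustering $X$ such that, for all layers $a$ simultaneously,*

$$\operatorname{cost}_a(X)\le\sum_e\big(a(e)\varphi(x_e)+(1-a(e))\psi(x_e)\big).$$

*Proof.* Put $\alpha=\min\{\varphi,\psi-1\}$ and $\beta=\min\{\varphi-1,\psi\}$. Whatever $a(e)$ is, the term of $e$ on the right exceeds the cost of $e$ by at least $\alpha(x_e)$ if $e$ is joined. It does so by at least $\beta(x_e)$ if $e$ is separated. It therefore suffices to find a nonempty set $C$ whose *gain*

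$$\sum_{e\subseteq C}\alpha(x_e)+\sum_{|e\cap C|=1}\beta(x_e)$$

is nonnegative. We then make $C$ a cluster, remove it, and repeat.

Pairs are classified by their length $x$ as follows.

| Type | Length | $f(x)$ | $\alpha(x)$ | $\beta(x)$ |
|---|---|---|---|---|
| short (S) | $x\le0.45$ | $1$ | $\ge0$ | $=\max\{-1,6x-2.7\}$ |
| medium (M) | $0.45<x\le0.75$ | $1/2$ | $\ge1$ | $=6x-2.7\ge0$ |
| long (L) | $x>0.75$ | $0$ | $=10(1-x)-1$ | $\ge5(1-x)$ |

Choose a pivot $w$ uniformly at random. Put $w$ into $C$, and add each other vertex $v$ independently with probability $f(x_{wv})$. We show that the expected gain is nonnegative. The method of conditional expectations then finds a suitable $C$.

A pair containing the pivot has expected gain $f\alpha+(1-f)\beta\ge0$. We group the remaining terms by triangles. Consider a triangle with side lengths $x_1\le x_2\le x_3$, and write $f_j,\alpha_j,\beta_j$ for the values at $x_j$. If the pivot is opposite side $j$, and $k,l$ are the other sides, then side $j$ has expected gain

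$$f_kf_l\,\alpha_j+(f_k+f_l-2f_kf_l)\,\beta_j.$$

We check that the sum of these three terms is nonnegative.

- *SSS, MMM, or at least two long sides.* Every term is nonnegative.
- *SSM.* Side 3 gives at least $1$, and each short side gives at least $-1/2$.
- *SMM.* Each medium side gives at least $1/2$, and side 1 gives at least $-1/2$.

In the remaining cases only side 3 is long. Put $t=1-x_3$. The triangle inequality yields $\beta_1+\beta_2\ge6x_3-5.4=0.6-6t$.

- *SSL.* Here $x_3\le 0.9$, so $t\ge0.1$. The sum is $\alpha_3+\beta_1+\beta_2\ge4t-0.4\ge0$.
- *SML.* Here $x_2\ge x_3-0.45$, so also $\beta_2\ge0.6-6t$. The sum is $\frac12(\alpha_3+\beta_3+\beta_1+2\beta_2)\ge0.1+1.5t$.
- *MML.* The sum is $\frac14\alpha_3+\frac12(\beta_3+\beta_1+\beta_2)\ge0.05+2t$. ∎

The next lemma says that the first phase can afford these budgets.

**Lemma 5.** *For $x\in[0,1]$, $y=1-x$, and $p=4^{-1-x}$, we have*

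$$(1-p)\frac{2x}{1+x}+p\,\varphi(x)\le\frac32x\qquad\text{and}\qquad(1-p)\frac{y}{1+x}+p\,\psi(x)\le\frac32y.$$

*Proof.* The first inequality is equivalent to $(1+x)\varphi(x)\le2x\,h(x)$, where $h(x)=1+(3x-1)4^x$.

For $x\le1/3$, convexity gives $4^x\le1+2x$, so $h(x)\ge x+6x^2\ge0$. If $\varphi(x)>0$, then $x>0.28$, and $2xh(x)/(1+x)\ge4x^2>0.3\ge\varphi(x)$.

For $x\ge1/3$, put $t=x-1/2\ge-1/6$ and $b=\ln4$. The tangent bound $4^x\ge2+2bt$ gives

$$2xh(x)-(1+x)\varphi(x)\ \ge\ 0.05+(b-0.3)t+(6+8b)t^2+12bt^3\ \ge\ 0.05+(b-0.3)t+(6+6b)t^2.$$

The last quadratic has negative discriminant, so it is positive.

The second inequality is equivalent to $(1+x)\psi(x)\le y\,(1+2(1+3x)4^x)$. The Taylor bound $4^x\ge1+1.38x+0.96x^2+0.44x^3$ gives

$$1+2(1+3x)4^x-(1+x)(3+5x+6x^2)\ \ge\ x(0.76-0.8x+0.64x^2)\ \ge\ 0.$$

So it suffices to show $\psi(x)\le y(3+5x+6x^2)$. For $x\ge3/4$ the second factor exceeds 10. On $[0,3/4]$ the right side is $3+2x+x^2-6x^3$. This function first increases and then decreases, and it exceeds $2.5$ at both endpoints. ∎

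We use Freedman's inequality [10] in the following form. Let a martingale have increments of absolute value at most $B$, and let the sum of its conditional variances always be at most $\nu$. Then its final value exceeds its initial value by $t$ or more with probability at most $\exp(-t^2/(2\nu+2Bt/3))$.

*Proof of Theorem 1.* Put $\mu=\varepsilon/(20|U|^2)$ and $R=\lceil\ln4/\mu\rceil$. Then $\mu R\le2$, and $(1-\mu(1+x))^R$ differs from $4^{-1-x}$ by at most $\varepsilon$ for all $x\in[0,1]$.

We perform $R$ independent rounds. In each, we draw a set $S$ with probability $\mu z_S$, or nothing with the remaining probability. The unclustered vertices of $S$, if any, become a cluster. After the last round, we cluster the remaining vertices by Lemma 4.

*Expected charge.* Fix a layer $a$. Put $q_e=a(e)x_e+(1-a(e))y_e$ and $\Lambda=\sum_eq_e=\operatorname{cost}_a(y)$. A pair is *open* while both its vertices are unclustered, and *closed* afterwards. Charge each pair that closes during the rounds its cost in layer $a$. Charge each other pair

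$$b_e=a(e)\varphi(x_e)+(1-a(e))\psi(x_e)\le10q_e.$$

By Lemma 4, the total charge $\Phi$ is at least $\operatorname{cost}_a(X)$.

In one round, an open pair $e$ is joined with probability $\mu y_e$ and separated with probability $2\mu x_e$. Given that it closes, its expected cost is

$$\bar q_e=\frac{2a(e)x_e+(1-a(e))y_e}{1+x_e}\le2q_e.$$

If $e$ is open with $j$ rounds left, its expected charge is therefore

$$m_e(j)=(1-p_j)\,\bar q_e+p_j\,b_e,\qquad\text{where }p_j=(1-\mu(1+x_e))^j.$$

We have $0\le m_e(j)\le10q_e$ and $|m_e(j)-m_e(j-1)|\le20\mu q_e$. Lemma 5 gives $m_e(R)\le(3/2+10\varepsilon)q_e$. Hence $\mathbb E\Phi\le(3/2+10\varepsilon)\Lambda$.

*Concentration.* Consider the martingale of conditional expectations of $\Phi$ after each round. Pairs that stay open contribute at most $20\mu\Lambda\le1$ in absolute value to an increment. A pair that closes meets the drawn set $S$, and it contributes at most its cost plus $10q_e$.

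For each $v\in S$, the costs of the closing pairs at $v$ sum to at most $2s$. Also $\sum_uq_{uv}\le\sum_u(a(uv)+y_{uv})\le2s$. So every increment has absolute value at most $22s^2+1\le23s^2$.

The conditional expectation of the absolute value of an increment is at most

$$\sum_e\big(2\mu(\bar q_e+10q_e)+20\mu q_e\big)\le44\mu\Lambda.$$

Thus the conditional variances sum to at most $R\cdot23s^2\cdot44\mu\Lambda\le2024s^2\Lambda$. Apply Freedman's inequality with $t=\varepsilon\Lambda+\lambda$. Since $\Lambda\le t/\varepsilon$, the probability of $\Phi\ge\mathbb E\Phi+t$ is at most $\exp(-\varepsilon t/(5000s^2))$. ∎

## 4 Multilayer Correlation Clustering (MLCC)

We now combine the two preceding sections.

**Theorem 2.** *For every fixed $\varepsilon>0$, there is a randomized polynomial-time algorithm for MLCC that, with probability at least $1/2$, outputs a clustering $X$ with $\|c(X)\|\le(3/2+\varepsilon)\,\mathrm{OPT}$.*

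Apply the Clipping Rule. If $F=\emptyset$, then $Y$ is the partition into cores. We output it, and Lemmas 1 and 2 show that it is a $(1+10\varepsilon)$-approximation. So assume $F\neq\emptyset$, and put

$$M=\eta^{-2/\eta-20}\lceil\log_2(20L)\rceil,\qquad\tau_0=\eta^{-6}\sqrt{2W/M}.$$

A *sample* consists of $M$ independent draws from $F$, where $v$ is drawn with probability $d(v)/W$.

We use McDiarmid's inequality [13]. Suppose that $f$ is a function of independent variables and that changing the $j$th variable changes $f$ by at most $\delta_j$. Then $\Pr[f\ge\mathbb Ef+t]\le\exp(-2t^2/\sum_j\delta_j^2)$. We need it only for $t=\eta W$ and $\sum_j\delta_j^2\le16W^2/(\eta^6M)$, in which case

$$\Pr[f\ge\mathbb Ef+\eta W]\le\exp(-\eta^8M/8)\le1/(20L). \tag{4}$$

The first two branching rules separate the small clusters from the large ones and name the latter.

**Branching Rule 1.** Guess $j\in\{0,\dots,1/\eta-1\}$ and put $\tau=\tau_0\eta^{-j}$. A vertex $v$ is *small* if $d(v)\le\tau$, and *large* otherwise. For a seed $Z$, let $N_Z$ be the set of vertices of $N(Z)$ that are of the same kind as those of $Z$.

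**Branching Rule 2.** Draw a sample and guess a subset $T$ of its large vertices. The *active* seeds are the large cores and the seeds $\{r\}$ with $r\in T$.

**Lemma 6.** *With probability at least $1-\eta$, for some guesses there is a clustering $Y'$ such that the following hold.*

1. *We have $\tilde c_i(Y')\le\tilde c_i(X^*)+6\eta W$ for all $i$.*
2. *Each cluster of $Y'$ is a free singleton, a core, or a cluster of $Y$. It does not contain both small and large vertices.*
3. *The set $T$ consists of exactly one vertex from each large coreless cluster of $Y'$ with at least two vertices.*

*Proof.* By (3), a cluster of $Y$ contains vertices of both kinds for at most one value of $j$. So for some $j$, the free vertices of such mixed clusters have total $d$-value at most $\eta W$. Make these vertices singletons. By (3), making a free vertex $v$ a singleton changes each cost by at most $2d(v)$. Each cost thus grows by at most $2\eta W$.

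Let $C$ be a remaining large coreless cluster with $|C|\ge2$. By (3), $|C|\ge2\eta\tau_0$, so $d(C)\ge2\eta\tau_0^2$. The sample misses $C$ with probability at most

$$\exp(-Md(C)/W)\le\exp(-4\eta^{-11})\le\eta^2.$$

By Markov's inequality, with probability at least $1-\eta$ the missed clusters have total $d$-value at most $\eta W$. Split them into singletons, which adds at most $2\eta W$ to each cost. From each of the other such clusters, put one sampled vertex into $T$. Together with Lemma 2, this proves the claim. ∎

Fix these guesses. By Lemma 3, every cluster of $Y'$ other than a large free singleton can be written as $Z\cup Q_Z$ with $Q_Z\subseteq N_Z$. Here $Z$ is a small seed or an active seed, and each active seed occurs. Lemma 3 also gives

$$\sum_{Z\text{ active}}d(N_Z)\le W/\eta^5. \tag{5}$$

Let $A_i$ be the symmetric matrix with zero diagonal and entries $A_i(uv)=1-2\tilde a_i(uv)\in[-1,1]$. Write $A_i(S)=\sum_{e\subseteq S}A_i(e)$. Then

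$$\tilde c_i(X)=\kappa_i+\sum_{C\in X}A_i(C),\qquad\text{where }\kappa_i=\|a_i-\tilde a_i\|_1+\sum_e\tilde a_i(e).$$

We write $\mathbf 1_Q$ for the indicator vector of $Q$, and $\|\cdot\|_Z$ for the $\ell_1$-norm taken over the coordinates in $N_Z$. The next rule finds, for each active seed, a vector that imitates $\mathbf 1_{Q_Z}$ in all layers.

**Branching Rule 3.** Draw a second sample $v_1,\dots,v_M$. Call a large free vertex $v$ *heavy* if $d(v)>W/M$. Let $J$ be the set of all pairs $(v,Z)$ such that $Z$ is active, $v\in N_Z$, and $v$ is heavy or occurs in the second sample. If $|J|>11M/\eta^5$, abandon the branch. Otherwise, guess a set $J^*\subseteq J$ and put, for each active $Z$,

$$\xi_Z=\sum_{j:\ (v_j,Z)\in J^*}\frac{W}{M\,d(v_j)}\,\mathbf 1_{\{v_j\}}.$$

**Lemma 7.** *With probability at least $0.85$, the branch is not abandoned and the guess $J^*=\{(v,Z)\in J:v\in Q_Z\}$ satisfies, for all $i$,*

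$$\sum_{Z\text{ active}}\|A_i(\mathbf 1_{Q_Z}-\xi_Z)\|_Z\le2\eta W.$$

*Proof.* Let $m(v)$ be the number of active seeds $Z$ with $v\in N_Z$. By (5), $\sum_vm(v)d(v)\le W/\eta^5$. So the heavy vertices contribute at most $M/\eta^5$ pairs to $J$. The sampled vertices contribute at most $M/\eta^5$ in expectation. By Markov's inequality, $|J|>11M/\eta^5$ has probability at most $0.1$.

Let $f_i$ be the sum in the statement, viewed as a function of $v_1,\dots,v_M$. We have $\mathbb E\xi_Z=\mathbf 1_{Q_Z}$. By (3), each coordinate of $A_i\xi_Z$ has variance at most

$$\frac WM\sum_{v\in Q_Z}\frac1{d(v)}\le\frac{2W}M=(\eta^6\tau_0)^2.$$

Every $u\in N_Z$ is large. So coordinate $u$ of $A_i(\mathbf 1_{Q_Z}-\xi_Z)$ has expected absolute value at most $\eta^6d(u)$. Now (5) gives $\mathbb Ef_i\le\eta W$.

Each $v_j$ lies in at most one set $Q_Z$. By Lemma 3, removing its term from $\xi_Z$ changes $f_i$ by at most $|N_Z|\,W/(Md(v_j))\le2W/(\eta^3M)$. Replacing $v_j$ thus changes $f_i$ by at most $4W/(\eta^3M)$. Inequality (4) and a union bound over the layers finish the proof. ∎

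We can now state the relaxation. A *pattern* $\pi=(Z,\xi)$ consists of a seed $Z$ and a vector $\xi$ supported on $N_Z$. With $t=4/\eta^8$, we use the following patterns.

- For each active seed $Z$, there is one *active pattern* $(Z,\xi_Z)$.
- For each small seed $Z$, the *small patterns* are $(Z,0)$ and all $\big(Z,\frac mt\sum_{j=1}^t\mathbf 1_{\{u_j\}}\big)$ with $m\in[n]$ and $u_1,\dots,u_t\in N_Z$.

Each pattern has a variable $z_\pi\ge0$ and a vector of variables $w_\pi\in[0,z_\pi]^{N_Z}$. If $z_\pi>0$, let $S_\pi$ be the random set that contains $Z$ and, independently, each $v\in N_Z$ with probability $w_\pi(v)/z_\pi$. Define

$$B_i(\pi)=z_\pi A_i(Z)+\sum_{v\in N_Z}\sum_{u\in Z}w_\pi(v)A_i(uv)+\tfrac12w_\pi^{\top}A_i\xi+\tfrac12\|A_i(w_\pi-z_\pi\xi)\|_Z.$$

**Lemma 8.** *If $z_\pi>0$, then $z_\pi\,\mathbb E A_i(S_\pi)\le B_i(\pi)$. If $w_\pi=z_\pi\mathbf 1_Q$ with $Q\subseteq N_Z$, then*

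$$B_i(\pi)\le z_\pi\big(A_i(Z\cup Q)+\|A_i(\mathbf 1_Q-\xi)\|_Z\big).$$

*Proof.* Both sides vanish if $z_\pi=0$. Otherwise put $\omega=w_\pi/z_\pi\in[0,1]^{N_Z}$. The pairs inside $N_Z$ contribute $\frac12\omega^\top A_i\omega$ to $\mathbb EA_i(S_\pi)$. The other pairs are accounted for exactly by the first two terms of $B_i(\pi)$. Both claims now follow from $|\omega^\top A_i\omega-\omega^\top A_i\xi|\le\|A_i(\omega-\xi)\|_Z$. ∎

**Relaxation.** Minimize $\|\gamma\|$ over $\gamma\in\mathbb R^L_{\ge0}$ and the pattern variables, subject to three groups of constraints.

- (a) For each $i\in[L]$, we require $\gamma_i\ge\kappa_i+\sum_\pi B_i(\pi)$.
- (b) The *coverage* $\sum_{\pi:\,v\in Z}z_\pi+\sum_{\pi:\,v\in N_Z}w_\pi(v)$ equals $1$ for each small $v$ and is at most $1$ for each large $v$.
- (c) Each active pattern has $z_\pi=1$. For heavy $v\in N_Z$, its variable $w_\pi(v)$ equals $1$ if $(v,Z)\in J^*$, and $0$ otherwise.

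All constraints become linear after introducing auxiliary variables for the absolute values.

**Lemma 9.** *For the guesses of Lemmas 6 and 7, there is a feasible solution with $\gamma_i\le\tilde c_i(X^*)+9\eta W$ for all $i$.*

*Proof.* For each active pattern set $w_\pi=\mathbf 1_{Q_Z}$. Now let $Z\cup Q$ be a small cluster of $Y'$. If $Q=\emptyset$, let $\xi=0$. Otherwise, draw $u_1,\dots,u_t$ independently and uniformly from $Q$, and let $\xi=\frac{|Q|}t\sum_j\mathbf 1_{\{u_j\}}$. For each pattern $\pi$ with seed $Z$, let $z_\pi$ be the probability that $(Z,\xi)=\pi$, and put $w_\pi=z_\pi\mathbf 1_Q$. All other pattern variables are zero. Then (b) and (c) hold.

For such a small cluster, $\mathbb E\xi=\mathbf 1_Q$, and each coordinate of $A_i\xi$ has variance at most $|Q|^2/t$. By Lemma 3,

$$\mathbb E\|A_i(\mathbf 1_Q-\xi)\|_Z\le\frac{|N_Z|\,|Q|}{\sqrt t}\le\frac{2d(Q)}{\eta^3\sqrt t}=\eta\,d(Q).$$

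These errors sum to at most $\eta W$. By Lemmas 7 and 8, the choice $\gamma_i=\tilde c_i(Y')+3\eta W$ satisfies (a). Lemma 6 gives the claimed bound. ∎

**Lemma 10.** *From any feasible solution one can compute in polynomial time a clustering $X$ such that, with probability at least $0.9$, all layers satisfy*

$$c_i(X)\le(3/2+11\varepsilon)\gamma_i+2\eta W.$$

*Proof.* We cluster the large and the small vertices separately.

*Large vertices.* Each active seed starts a cluster. Independently, each other large vertex $v$ joins the cluster of active pattern $\pi$ with probability $w_\pi(v)$, and becomes a singleton with the remaining probability. This is well defined by (b). Constraint (b) also forces $w_\pi(v)=0$ if $v$ lies in an active seed. So the cluster of $\pi$ is distributed as $S_\pi$.

Let $H_i$ be the sum of $A_i(C)$ over the resulting clusters. By Lemma 8, $\mathbb EH_i\le\sum_{\pi\text{ active}}B_i(\pi)$. Heavy vertices make no random choice, by (c). Changing the choice of another vertex $v$ changes $H_i$ by at most $4d(v)/\eta^3$, by Lemma 3. Since these vertices have $d(v)\le W/M$, the squares of these bounds sum to at most $16W^2/(\eta^6M)$. By (4), $H_i\le\mathbb EH_i+\eta W$ holds for all $i$ with probability at least $0.95$.

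*Small vertices.* Suppose that the set $U$ of small vertices is nonempty. By (b), the weights $z_S=\sum_{\pi\text{ small}}z_\pi\Pr[S_\pi=S]$ form a fractional clustering of $U$. We can compute its vector $y$, and we can sample from it by first choosing a pattern. Put $s=2\tau/\eta^2$. By Lemma 3, all sets in the support have size at most $s$. By Observation 2, $\sum_u\tilde a_i(uv)\le\tau\le s$ for all $v\in U$.

Apply Theorem 1 with $\lambda=\eta W$. We have $s^2\le8\eta^{-2/\eta-16}W/M$, and $\varepsilon\eta/40000\ge\eta^4$. Therefore

$$\frac{\varepsilon\lambda}{5000s^2}\ge\eta^{2/\eta+20}M\ge\ln(20L).$$

Let $\Lambda_i$ be the cost of $y$ in layer $\tilde a_i$ restricted to $U$, with $\Lambda_i=0$ if $U=\emptyset$. With probability at least $0.95$, the pairs inside $U$ cost at most $(3/2+11\varepsilon)\Lambda_i+\eta W$ in every layer $\tilde a_i$.

*Total cost.* Put

$$\Lambda_i'=\|a_i-\tilde a_i\|_1+\sum_{e\not\subseteq U}\tilde a_i(e)+\mathbb EH_i.$$

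This is nonnegative, because its last two terms are the expected cost of the pairs not inside $U$. By Lemma 8,

$$\Lambda_i=\sum_{e\subseteq U}\big(\tilde a_i(e)+y_eA_i(e)\big)\le\sum_{e\subseteq U}\tilde a_i(e)+\sum_{\pi\text{ small}}B_i(\pi).$$

Thus $\Lambda_i+\Lambda_i'\le\gamma_i$ by (a). It follows that

$$c_i(X)\le\tilde c_i(X)\le(3/2+11\varepsilon)\Lambda_i+\Lambda_i'+2\eta W\le(3/2+11\varepsilon)\gamma_i+2\eta W.\qquad∎$$

The complete procedure is as follows.

> **Algorithm 1.**
> 1. Apply the Clipping Rule and compute cores and regions. If $F=\emptyset$, record the partition into cores and end this branch.
> 2. Apply Branching Rules 1, 2, and 3.
> 3. If the relaxation is feasible, solve it within a factor $1+\varepsilon$, round it by Lemma 10, and record the result.
> 4. Output the recorded clustering $X$ with the least $\|c(X)\|$, or any clustering if none was recorded.

**Lemma 11.** *With probability at least $1/2$, Algorithm 1 outputs a clustering $X$ with $\|c(X)\|\le(3/2+O(\varepsilon))\,\mathrm{OPT}$.*

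*Proof.* Follow the guesses of Lemmas 1, 6, and 7. The case $F=\emptyset$ was treated above. Otherwise, the events of Lemmas 6, 7, and 10 all occur with probability at least $1-\eta-0.15-0.1>1/2$. Recall that $\eta W=O(\varepsilon D)$. By Lemmas 1 and 9 and Observation 1, the computed solution of the relaxation has $\|\gamma\|\le(1+O(\varepsilon))\,\mathrm{OPT}$. Lemma 10 and Observation 1 give the bound for the clustering recorded in this branch. Approximate evaluation of the norm in Step 4 loses only another factor $1+O(\varepsilon)$. ∎

**Lemma 12.** *For fixed $\varepsilon$, Algorithm 1 runs in polynomial time.*

*Proof.* The Clipping Rule creates $L^{O(1/\varepsilon)}$ branches. The three branching rules create at most $1/\eta$, $2^M$, and $2^{11M/\eta^5}$ branches, respectively. As $M=O_\varepsilon(\log L)$, the total is polynomial in $L$. Each branch has $n^{O(t)}$ patterns, where $t=4/\eta^8$ is constant. So its relaxation has polynomial size and is solved and rounded in polynomial time. ∎

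After rescaling $\varepsilon$, Lemmas 11 and 12 prove Theorem 2. Independent repetition makes the failure probability exponentially small.

## 5 Conclusion

For complete layers, Correlation Clustering can be approximated within $3/2+\varepsilon$ however many layers have to be served at once. Outside the rounding of the small clusters, our algorithm loses only a factor $1+O(\varepsilon)$. A better constant in Theorem 1 would therefore carry over directly to MLCC and to the center partition problem. Our ratio is still larger than the best known one for a single layer, and we do not know whether many layers are strictly harder to approximate than one. It also remains open to derandomize the algorithm and to reduce the exponent of $L$ in the running time, which is exponential in a power of $1/\varepsilon$.
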